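\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\ssup}{\sigma_{\rm sup}}
\newcommand{\KL}{\mathrm{KL}}

\title{Lowering the discovery threshold of weak supervision searches using label-blind fine-tuning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Pretraining reduces the amount of signal that a weak supervision search needs. Existing methods nevertheless use the signal-region and sideband labels both to identify the signal and to establish it, which costs a trials factor of up to $K$ for $K$ candidate signals. We propose to fine-tune on the merged sample, with the labels hidden, using predicted background yields. The resulting test remains valid however wrong the predictions are. When they are right, we prove that its effective trials factor is at most $K^\gamma$, for any candidates and any sample size. Here $\gamma$ is at most the fraction of the background that lies in the sidebands. The bound extends, with explicit penalties, to wrong predictions and to signals absent from the pretraining. In the limit of large event counts, the method has a strictly higher average sensitivity than any cross-entropy fit to the labels, however pretrained. For many disjoint candidates it reduces the required signal by a factor $\sqrt\gamma$, which is at most $0.72$ for the mass windows of a standard dark shower benchmark. We prove that this factor is optimal. All results are analytic.}

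\begin{document}
\maketitle

\section{Introduction}\label{Sec:Intro}

A neural network (NN) can be trained to look for a resonance without being told which events are signal. In the Classification Without Labels (CWoLa) method~\cite{Metodiev,Collins}, it learns to separate a Signal Region (SR) from the Sidebands (SB) of a mass spectrum. The weakness of this approach is that the network learns nothing until the signal is already sizeable.

Beauchesne, Chen and Chiang~\cite{BCC} addressed this with transfer and meta-learning. In their simulations of dark showers, pretraining on related models lowered the signal needed for discovery several-fold, and meta-learning gave a smaller additional gain. They left open whether better techniques exist and what happens when the signal differs from the pretraining models.

Further progress has come from decision trees~\cite{Finke}, data augmentation~\cite{CCH}, pretrained representations~\cite{Sophon,OmniLearn,Higgs} and large feature sets~\cite{Kitchen}. For a signal inside a known class, the strongest method we know is Prior-Assisted Weak Supervision (PAWS)~\cite{PAWS}. It freezes a parametrized supervised network and fits only the physical parameters to the labels. The fitted classifier can match a dedicated one. However, choosing a classifier with the labels introduces a look-elsewhere effect, which is paid either in the calibration of the $p$-value or in the splitting of the data~\cite{Hein,Grosso}. Distribution-free calibration is studied in Ref.~\cite{Araz}.

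Our strategy is to avoid part of this cost by fine-tuning without the labels. A signal also produces an excess in the merged SR and SB sample. This excess cannot support a discovery, since it is measured against a simulation. It can still tell us which classifier to use, and the labels are then left intact for the test.

The freedom to tune a test on merged data is well known in statistics. It underlies optimal permutation tests~\cite{LehmannStein}, independent filtering and weighting~\cite{Bourgon,Ignatiadis}, and kernel selection without data splitting~\cite{Biggs}. Filtering and weighting are the closest precedents for our procedure. It is also known that permutation scans can match the leading-order power of scans with a known null distribution~\cite{AriasCastro}, and that untrusted predictions can help in testing discrete distributions~\cite{Aliakbarpour}. We borrow the theory of growth-optimal e-values~\cite{GHK} and the expression of a mixture likelihood through successive predictions~\cite{YangBarron,Atar}. To our knowledge, the statistic of Sec.~\ref{Sec:Blind} and its bound for arbitrary overlapping candidates are new.

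There are three results. First, with $K$ candidates that include the true signal and with correct background yields, the expected significance of our search obeys
\begin{equation}\label{eq:headline}
 \sigma^2\ \ge\ \ssup^2-2\gamma\log K ,
\end{equation}
where $\ssup$ belongs to the best sideband-calibrated search that knows the signal. For a fit to the labels, the coefficient of $2\log K$ cannot in general be less than 1. Second, at large event counts our search is strictly better on average than every such fit, for every set of distinct candidates. This comparison covers the ideal versions of transfer learning, meta-learning and PAWS. Third, no method can replace $\gamma$ by a smaller number. We have run no simulations, and we do not claim a measured gain on the jet images of Ref.~\cite{BCC}.

Sec.~\ref{Sec:Model} defines the event model. Sec.~\ref{Sec:CWoLa} derives the limit on training with the labels. The method and its guarantee are in Sec.~\ref{Sec:Blind}, the comparison is in Sec.~\ref{Sec:Comparison}, and Sec.~\ref{Sec:Conclusion} concludes. Appendix~\ref{App:Sys} treats systematic uncertainties.

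\section{Event model}\label{Sec:Model}

Each event has features $x$, such as a pair of jet images, and a label $y\in\{\mathrm{SR},\mathrm{SB}\}$. We also give it an independent uniform random number $t\in[0,1]$, which serves to order the events. The data form a Poisson process of intensity
\begin{equation}\label{eq:model}
 \big[q_y\,B(dx)+p_y\,S(dx)\big]\,dt .
\end{equation}
The finite measures $B$ and $S$ are the expected background and signal in the merged sample. The fractions $q_y>0$ and $p_y\ge0$ each sum to one and are taken as known, with $p_{\rm SR}>q_{\rm SR}$. That they do not depend on $x$ is the usual CWoLa assumption. We write $S=rB$ and assume that $r(x)$ is bounded. The list of all $(x_i,t_i)$ is denoted by $X$ and the list of labels by $Y$.

The mass windows enter our results through
\begin{equation}\label{eq:gamma}
 \rho_y=\frac{p_y}{q_y},\qquad
 c^2=\sum_y\frac{p_y^2}{q_y}-1=\frac{(p_{\rm SR}-q_{\rm SR})^2}{q_{\rm SR}\,q_{\rm SB}},\qquad
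 \gamma=\frac{c^2}{1+c^2}.
\end{equation}
If the signal lies entirely in the SR, then $\gamma=q_{\rm SB}$. Leakage into the SB makes $\gamma$ smaller. For the windows of Ref.~\cite{BCC}, Ref.~\cite{CCH} reports background cross sections of 136.1~fb in the SR and 145.6~fb in the SB, so that $q_{\rm SR}=0.483$. Table~\ref{tab:gamma} gives the corresponding values of $\gamma$.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$p_{\rm SR}$ & $\gamma$ & $\sqrt\gamma$ & $K^\gamma$ for $K=1000$\\
\hline
1.0 & 0.517 & 0.72 & 36\\
0.9 & 0.410 & 0.64 & 17\\
0.8 & 0.287 & 0.54 & 7\\
\hline
\end{tabular}
\caption{Eq.~\eqref{eq:gamma} evaluated for $q_{\rm SR}=0.483$ and three illustrative signal fractions in the SR.}
\label{tab:gamma}
\end{table}

\section{CWoLa}\label{Sec:CWoLa}

To compare methods, we need a figure of merit that includes the look-elsewhere effect. We call a statistic $E\ge0$ a \emph{search} if $\av{E}\le1$ whenever $S=0$, for \emph{every} background $B$. Such a statistic is also known as an e-value~\cite{GHK}. By Markov's inequality, $\min(1,1/E)$ is a valid global $p$-value. In the presence of a signal, the expected significance is defined by
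\begin{equation}\label{eq:sigma}
 \sigma^2=2\av{\log E}.
\end{equation}
For the likelihood ratio of a counting experiment with known background, Eq.~\eqref{eq:sigma} gives $2[(N_s+N_b)\log(1+N_s/N_b)-N_s]$, the formula used in Ref.~\cite{BCC}. The definition also accommodates an analysis that reports a score $Z$ which is standard normal without signal. If $Z$ has mean $\mu$ with signal, then $E=e^{\mu Z-\mu^2/2}$ gives $\sigma=\mu$.

A function $u(x)$ defines a classifier with output probabilities $(q_y+p_yu)/(1+u)$. Let
\begin{equation}\label{eq:Eu}
 E[u]=\prod_i\frac{1+\rho_{y_i}u(x_i)}{1+u(x_i)} .
\end{equation}
Up to a term independent of $u$, the cross-entropy loss is $-\log E[u]$. CWoLa therefore maximizes $E[u]$, and pretraining determines which $u$ are tried. Without signal, the labels are independent given $X$ and have distribution $q$. Each factor of Eq.~\eqref{eq:Eu} then has mean one, so $E[u]$ is a search for any fixed $u\ge0$. We define $\ssup^2=2\av{\log E[r]}$.

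The following is the standard growth-rate bound~\cite{GHK} in our setting. Its case $K=1$ shows that no search exceeds $\ssup$. A bar denotes an average over hypotheses with weights $w_k>0$ that sum to one, and $I$ denotes mutual information when $k$ is drawn with these weights.

\begin{lemma}\label{lem:upper}
For any hypotheses $(B_k,S_k)$, $k=1,\dots,K$, every search satisfies
$\overline{\sigma^2}\le\overline{\ssup^2}-2I(k;Y|X)$.
\end{lemma}

\begin{proof}
Let $P_k$ be the distribution of the data under hypothesis $k$. Let $Q_k$ be obtained from it by redrawing all labels from $q$. This is a signal-free distribution with background $B_k+S_k$. Set $P=\sum_kw_kP_k$ and $Q=\sum_kw_kQ_k$. Then $\av{E}_Q\le1$, and Jensen's inequality gives $\av{\log E}_P\le\KL(P\|Q)$, where $\KL$ is the relative entropy. Now $dP_k/dQ_k=P_k(Y|X)/\prod_iq_{y_i}$ is the supervised statistic for hypothesis $k$, while $dP/dQ=P(Y|X)/\prod_iq_{y_i}$. Hence
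\[
 \tfrac12\overline{\ssup^2}-\KL(P\|Q)=\sum_kw_k\av{\log\frac{P_k(Y|X)}{P(Y|X)}}_{P_k}=I(k;Y|X).\qedhere
\]
\end{proof}

Our comparisons with other methods use the \emph{large-count limit}
\begin{equation}\label{eq:limit}
 B=N\nu,\qquad S_k=\sqrt N\,h_k\,\nu,\qquad N\to\infty ,
\end{equation}
in which the significance before any NN cut stays finite. Here $\nu$ is a probability distribution and the $h_k\ge0$ are bounded. We write $(f,g)=\int fg\,d\nu$ and $\|f\|^2=(f,f)$. Expanding Eq.~\eqref{eq:Eu} to second order gives $\ssup\to c\|h_k\|$. Let $I(\eta)$ be the information about $k$ in an observation of $\sqrt\eta\,h_k$ plus standard Gaussian noise on the span of the $h_k$.

We need one convergence fact. Let $\mu=q_y\nu(dx)$, and suppose that hypothesis $k$ has intensity $(N+\sqrt N\phi_k)\mu$ with $\phi_k(x,y)$ bounded. The log-likelihood ratios relative to $N\mu$ are Poisson sums whose cumulants beyond the second tend to zero. Under hypothesis $k$ they become jointly Gaussian, with means $\int(\phi_j\phi_k-\phi_j^2/2)\,d\mu$ and covariances $\int\phi_j\phi_l\,d\mu$. These are the log-likelihood ratios for observing $\phi_k$ in standard Gaussian noise. The posterior entropy of $k$ is a bounded continuous function of them, so the mutual information converges too. In particular,
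\begin{equation}\label{eq:Ilimit}
 I(k;X,Y)\to
 \begin{cases}
 I(1+c^2) & \text{if }\phi_k=\rho_yh_k,\\
 I(c^2) & \text{if }\phi_k=(\rho_y-1)h_k.
 \end{cases}
\end{equation}
The first case is that of Eq.~\eqref{eq:limit}.

Now reweight the background by $1+\zeta(x)/\sqrt N$, with $\zeta$ bounded, and keep the signal fixed. We call a sequence of searches \emph{label-driven} if, for each $S_k$, the limit of $\sigma^2$ exists and does not depend on $\zeta$.

Cross-entropy fits have this property. By the same cumulant argument, the variables $\log E[f/\sqrt N]$ for bounded $f$ converge, with all their moments, to Gaussians with means $c^2[(f,h_k)-\|f\|^2/2]$ and covariances $c^2(f,f')$. The term in $\zeta$ drops out because $\sum_yq_y(\rho_y-1)=0$. A search is therefore label-driven whenever $\log E$ is a fixed function of finitely many such losses that is polynomially bounded and almost surely continuous under the limiting law. The losses may be evaluated on the full sample or on folds. The SR excess over the SB prediction after a cut is included by taking $f$ to be the indicator of the cut.

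This covers a PAWS fit over any finite parameter grid. It also covers fine-tuning over any finite set of such classifiers built on a pretrained or meta-trained feature extractor. The set of classifiers may be arbitrarily large, but is held fixed as $N\to\infty$.

\begin{proposition}\label{prop:label}
In the large-count limit, every label-driven search satisfies
$\overline{\sigma^2}\le\overline{\ssup^2}-2I(c^2)$.
\end{proposition}

\begin{proof}
By definition, we may evaluate the search on $S_k$ with $\zeta=-h_k$. The intensity is then $[N+\sqrt N(\rho_y-1)h_k]\mu$, and the limit of $\ssup$ is unchanged. The merged sample has intensity $N\nu$ for every $k$, so $I(k;Y|X)=I(k;X,Y)$. Lemma~\ref{lem:upper} and Eq.~\eqref{eq:Ilimit} give the claim.
\end{proof}

Better pretraining alone cannot get past this bound. We must use information that the cross-entropy ignores.

\section{Label-blind fine-tuning}\label{Sec:Blind}

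The method has three phases.

First, pretraining produces bounded templates $r_k(x)\ge0$, $k=1,\dots,K$, each of which is a candidate for $r$. For example, a network with output $o(x)$, trained on balanced signal and background simulations, gives $o/(1-o)$ times an assumed signal-to-background ratio. Different cross sections, and mixtures of models, count as different templates. Each template is given a weight $w_k$ and a prediction $s_k$ of the background yield $\int r_k\,dB$. These $K$ numbers may come from a simulation or from a control region.

Second, the weights are fine-tuned on the merged sample in one pass:
\begin{equation}\label{eq:update}
 w_k(t)=\frac{w_k\,e^{-ts_k}}{M(t)}\prod_{i:\,t_i<t}\big[1+r_k(x_i)\big],\qquad
 \hat r_t=\sum_kw_k(t)\,r_k ,
\end{equation}
where $M(t)$ normalizes the weights to one. No label is used in this phase.

Third, the labels are revealed and we compute
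\begin{equation}\label{eq:E}
\begin{gathered}
 E_1=\prod_i\frac{1+\rho_{y_i}\hat r_{t_i}(x_i)}{1+\hat r_{t_i}(x_i)},\qquad
 E_2=\sum_kw_k(1)\,E[r_k],\\
 E_\star=(1-\gamma)E_1+\gamma E_2 .
\end{gathered}
\end{equation}
The cost is $K$ template evaluations per event. Every event is used for both fine-tuning and testing.

The two terms are complementary. Suppose that the merged sample carries information $D$ about which template is correct. Then $E_1$ loses at most $c^2D$ while it is learning, and $E_2$ loses at most the remainder $\log K-D$. Since $(1-\gamma)c^2=\gamma$, the unknown $D$ cancels in the weighted average of these losses. The proof below makes this cancellation exact.

To state the result, let $d(a,b)=a\log(a/b)-a+b$ and define
\begin{equation}\label{eq:penalties}
\begin{gathered}
 \Delta_k=\int\sum_y d\big(q_y+p_yr,\;q_y+p_yr_k\big)\,dB,\\
 e_j=\int r_j\,dB-s_j,\qquad \varepsilon_k=\max_je_j-e_k .
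\end{gathered}
\end{equation}
Thus $\Delta_k$ measures the mismatch between template $k$ and the true signal, and $\varepsilon_k$ measures the errors in the predicted yields.

\begin{theorem}\label{thm:main}
The statistic $E_\star$ is a search for any templates and any predictions $s_k$. For every background $B$, every signal $S=rB$ and every $k$, it satisfies
\begin{equation}\label{eq:main}
 \sigma^2\ \ge\ \ssup^2-2\gamma\left[\log\frac1{w_k}+\Delta_k+\varepsilon_k\right].
\end{equation}
\end{theorem}

Eq.~\eqref{eq:headline} is the case $w_k=1/K$, $r=r_k$ and $e_j=0$. No limit is taken in this theorem.

\begin{proof}
\emph{Validity.} The quantities $w_k(t)$ and $\hat r_t$ depend only on $X$. Without signal and given $X$, both $E_1$ and each $E[r_k]$ are products of independent factors of mean one. Hence $E_\star$ has conditional mean one.

\emph{A pointwise inequality.} Fix $x$, write $r=r(x)$, and for $u\ge0$ define
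\begin{equation}
 G(u)=\sum_y(q_y+p_yr)\log(1+\rho_yu)-u,\qquad G_0(u)=(1+r)\log(1+u)-u .
\end{equation}
From the definitions,
\begin{equation}\label{eq:identities}
 \tfrac12\ssup^2=\int[G(r)-G_0(r)]\,dB,\qquad \Delta_k=\int[G(r)-G(r_k)]\,dB .
\end{equation}
Let $g=(1-\gamma)G-G_0$ and $\pi_y=(q_y+p_yu)/(1+u)$. We have
\[
 G_0'(u)=\frac{r-u}{1+u},\qquad G'(u)=(r-u)\sum_y\frac{p_y^2}{q_y+p_yu},
\]
and therefore
\begin{equation}\label{eq:gprime}
 g'(u)=\frac{u-r}{1+u}\left[1-(1-\gamma)\sum_y\frac{p_y^2}{\pi_y}\right].
\end{equation}
Because $u\ge0$, the distribution $\pi$ lies on the segment between $q$ and $p$. The sum $\sum_yp_y^2/\pi_y$ is convex in $\pi$, and equals $1+c^2$ at $q$ and $1$ at $p$. It is thus at most $1+c^2=1/(1-\gamma)$, and the bracket in Eq.~\eqref{eq:gprime} is non-negative. It follows that
\begin{equation}\label{eq:key}
 g(u)\ge g(r)\qquad\text{for all }u\ge0 .
\end{equation}

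\emph{Decomposition of the statistic.} Put $\hat s_t=\sum_jw_j(t)s_j$ and $\hat e_t=\sum_jw_j(t)e_j$. Between events, $\log M(t)$ has derivative $-\hat s_t$. At event $i$, $M$ is multiplied by $1+\hat r_{t_i}(x_i)$. Since $M(0)=1$,
\begin{equation}\label{eq:chain}
 \log M(1)=\sum_i\log\big[1+\hat r_{t_i}(x_i)\big]-\int_0^1\hat s_t\,dt .
\end{equation}
Next define
\begin{equation}
 L_j=e^{-s_j}\prod_i\big[1+\rho_{y_i}r_j(x_i)\big],\qquad
 R_k=\log\frac{L_k}{\sum_jw_jL_j}\le\log\frac1{w_k}.
\end{equation}
Then $E_2=\sum_jw_jL_j/M(1)$, so $\log E_2=\log L_k-R_k-\log M(1)$. Concavity of the logarithm gives $\log E_\star\ge(1-\gamma)\log E_1+\gamma\log E_2$. With Eq.~\eqref{eq:chain}, this reads
\begin{equation}\label{eq:sum}
 \log E_\star\ge\sum_iF(\hat r_{t_i};x_i,y_i)+\gamma\int_0^1(\hat s_t-s_k)\,dt-\gamma R_k ,
\end{equation}
where
\begin{equation}
 F(u;x,y)=(1-\gamma)\log[1+\rho_yu(x)]-\log[1+u(x)]+\gamma\log[1+\rho_yr_k(x)] .
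\end{equation}

\emph{Averaging.} The function $\hat r_t$ is bounded and depends only on events before $t$. The compensation formula for Poisson processes~\cite{Bremaud} then states that
\begin{equation}\label{eq:comp}
 \sum_iF(\hat r_{t_i};x_i,y_i)=\int_0^1\!dt\int\sum_y(q_y+p_yr)\,F(\hat r_t;x,y)\,dB+W .
\end{equation}
Here $\av W=0$, and $\av{W^2}$ is the mean of the same integral with $F^2$ in place of $F$. We also have the identities
\begin{align*}
 \hat s_t-s_k&=\int(\hat r_t-r_k)\,dB-(\hat e_t-e_k),\\
 \sum_y(q_y+p_yr)F(u;x,y)+\gamma(u-r_k)&=g(u)+\gamma G(r_k).
\end{align*}
By Eq.~\eqref{eq:key}, the last expression is at least $G(r)-G_0(r)-\gamma[G(r)-G(r_k)]$. Substituting into Eq.~\eqref{eq:sum} and using Eq.~\eqref{eq:identities}, we obtain
\begin{equation}\label{eq:path}
 \log E_\star\ge\tfrac12\ssup^2-\gamma\left[R_k+\Delta_k+\int_0^1(\hat e_t-e_k)\,dt\right]+W .
\end{equation}
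Finally, $R_k\le\log(1/w_k)$ and $\hat e_t-e_k\le\varepsilon_k$. Taking the mean proves Eq.~\eqref{eq:main}.
\end{proof}

The proof also bounds the probability of a discovery. Let $\sigma_0^2$ be the right-hand side of Eq.~\eqref{eq:main}. Let $v$ be the maximum of $\int\sum_y(q_y+p_yr)F(u;x,y)^2dB$ over convex combinations $u$ of the templates. Then $\av{W^2}\le v$, and Cantelli's inequality applied to Eq.~\eqref{eq:path} gives, for $\lambda>0$,
\begin{equation}\label{eq:tail}
 \Pr\left(\log E_\star\ge\tfrac12\sigma_0^2-\lambda\sqrt v\right)\ge\frac{\lambda^2}{1+\lambda^2}.
\end{equation}
In the large-count limit, take $r_j=h_j/\sqrt N$ and $u=f/\sqrt N$. Then $\sqrt NF\to[(1-\gamma)\rho_y-1]f+\gamma\rho_yh_k$, whose mean square is $\gamma\|f\|^2+\gamma c^2\|h_k\|^2$. The limit of $v$ is thus at most $c^2\max_j\|h_j\|^2$, which is the variance of $\log E[r_j]$ for the strongest template.

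Theorem~\ref{thm:main} also bears on the question of Ref.~\cite{BCC} about signals that differ from the pretraining models. For $r=h/\sqrt N$, we have $2\gamma\Delta_k\to c^2\|h-h_k\|^2$. Suppose that a template makes an angle $\vartheta$ with $h$ and has norm $\|h\|\cos\vartheta$. With equal weights and correct yields, the limit of Eq.~\eqref{eq:main} is
\begin{equation}
 \sigma^2\ge\ssup^2\cos^2\vartheta-2\gamma\log K .
\end{equation}
The first term is what a dedicated search with that template would achieve. The reduced trials factor therefore persists for signals that were never simulated.

\section{Comparison and optimality}\label{Sec:Comparison}

Throughout this section we take the large-count limit, with templates $r_k=h_k/\sqrt N$. The yields $s_k$ are correct unless stated otherwise. The studies in Refs.~\cite{BCC,PAWS} likewise draw the pretraining background and the pseudo-data background from the same simulation. Lower and upper bounds refer to the lower and upper limits as $N\to\infty$.

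\begin{theorem}\label{thm:dominance}
For any weights and any $h_1,\dots,h_K$ that are not all equal, the value of $\overline{\sigma^2}$ for $E_\star$ exceeds that of every label-driven search by at least
\begin{equation}
 2\left[I(c^2)-\gamma I(1+c^2)\right]>0 .
\end{equation}
\end{theorem}

\begin{proof}
With correct yields, $L_k$ is the likelihood ratio of hypothesis $k$ to the background, so the weighted average of $\av{R_k}$ is $I(k;X,Y)$. Eqs.~\eqref{eq:path} and~\eqref{eq:Ilimit} then give $\overline{\sigma^2}\ge\overline{\ssup^2}-2\gamma I(1+c^2)$ for $E_\star$. Proposition~\ref{prop:label} gives the stated difference.

It remains to show that it is positive. The derivative $I'(\eta)$ is half the minimum mean-square error for estimating $h_k$ from the Gaussian observation~\cite{GSV}. This error is non-increasing in $\eta$ and tends to the prior variance as $\eta\to0$. For $\eta>0$ it is strictly below the prior variance, since this already holds for the best linear estimator. Hence $I$ is concave, vanishes at zero and is not linear on $[0,1+c^2]$. As $c^2=\gamma(1+c^2)$ with $0<\gamma<1$, we get $I(c^2)>\gamma I(1+c^2)$.
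\end{proof}

We next determine the size of the gain when there are many distinct candidates. Let the $h_k$ have disjoint supports, equal weights and equal norms. Put $a=c\|h_k\|$. This is the supervised significance, and it is proportional to the number of signal events.

\begin{theorem}\label{thm:threshold}
Fix $\delta>0$ and let $K\to\infty$ after $N\to\infty$.
\begin{enumerate}
\item[(i)] If $a^2\ge(1+\delta)\,2\gamma\log K$, then $E_\star$ has $\sigma\to\infty$ for every candidate.
\item[(ii)] If $a^2\le(1-\delta)\,2\log K$, then every label-driven search has $\overline{\sigma^2}\le o(1)$.
\item[(iii)] If $a^2\le(1-\delta)\,2\gamma\log K$, then every search has $\overline{\sigma^2}\le o(1)$. This holds even if $\av E\le1$ is required only for the true background.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Eq.~\eqref{eq:headline}. For (ii), Proposition~\ref{prop:label} gives $\overline{\sigma^2}\le a^2-2I(c^2)$. For (iii), let $P_0$ be the true signal-free distribution and $P$ the average of the $P_k$. Jensen's inequality gives
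\[
 \overline{\sigma^2}\le2\,\KL(P\|P_0)=2\,\overline{\KL(P_k\|P_0)}-2I(k;X,Y)\ \to\ a^2/\gamma-2I(1+c^2).
\]
Both bounds have the form $z^2-2I(\eta)$ with $z^2=\eta\|h_k\|^2$, where $z^2=a^2$ in (ii) and $z^2=a^2/\gamma$ in (iii).

The remaining estimate is the standard one for a single shifted coordinate. Let $Z_1,\dots,Z_K$ be independent Gaussians of unit variance, where $Z_1$ has mean $z$ and the others have mean zero. Set $\ell_j=e^{zZ_j-z^2/2}$. For $0<\kappa\le1$,
\begin{align*}
 \frac{z^2}2-I(\eta)&=\av{\log\frac1K\sum_j\ell_j}\le\av{\log\left(1+\frac{\ell_1}K\right)}\\
 &\le\frac1\kappa\exp\left\{\kappa\left[(1+\kappa)\frac{z^2}2-\log K\right]\right\}.
\end{align*}
The first inequality is Jensen's, applied to $Z_2,\dots,Z_K$. The second uses $\log(1+x)\le x^\kappa/\kappa$. We may assume $\delta\le1$ and take $\kappa=\delta$. For $z^2\le2(1-\delta)\log K$, the bound is at most $K^{-\delta^3}/\delta$, which tends to zero.
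\end{proof}

The required signal thus drops by the factor $\sqrt\gamma$ of Table~\ref{tab:gamma} relative to the best label-driven search. By (iii), the coefficient $\gamma$ in Eq.~\eqref{eq:headline} cannot be lowered. Even an idealized anomaly detector~\cite{CATHODE} that trusts a perfect and unlimited background template has no lower threshold at leading order.

The same thresholds govern the probability of discovery at a fixed level $\alpha$. In case (i), Eq.~\eqref{eq:tail} with $v\le a^2$ shows that this probability tends to one. Conversely, take a test with average power at least $\beta>\alpha$. Assign $E=\beta/\alpha$ on rejection and $E=(1-\beta)/(1-\alpha)$ otherwise. This is a search with $\overline{\sigma^2}$ bounded below by a positive constant, which (ii) and (iii) exclude in their respective ranges.

Finally, we give an example with finite $K$ and the conventional criterion, namely a 50\% probability of a global $5\sigma$ excess. Take $c=1$, corresponding to $q_{\rm SR}=1/2$ and $p_{\rm SR}=1$. Divide feature space into $K=1000$ cells of background efficiency $0.1\%$, one of which holds the signal. In the large-count limit, cell $j$ provides a standardized merged excess $U_j$ and a standardized SR minus SB difference $V_j$. These are independent Gaussians of unit variance. Both have mean $a$ in the signal cell and zero elsewhere. Let $\Phi$ be the normal distribution function and $\alpha=\Phi(-5)$.

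Consider first any level-$\alpha$ test based on the $V_j$. Define $z_K$ by $\Phi(-z_K)=\alpha/K$, and set $\ell_j=e^{aV_j-a^2/2}$ and $\ell_*=e^{az_K-a^2/2}$. A subscript 0 will denote no signal, and a subscript 1 a signal in cell 1. By the Neyman--Pearson argument and symmetry, the average power is at most
\begin{align}
 \frac{\alpha\ell_*}K+\frac1K\av{\Big(\sum_j\ell_j-\ell_*\Big)_+}_0
 &=\frac{\alpha\ell_*}K+\av{\Big(1-\frac{\ell_*}{\sum_j\ell_j}\Big)_+}_1\nonumber\\
 &\le\frac{\alpha\ell_*}K+\av{\Big(1-\frac{\ell_*}{\ell_1}\Big)_+}_1+\frac K{\ell_*}\nonumber\\
 &=\Phi(a-z_K)+\frac K{\ell_*}.
\end{align}
The inequality holds because $(1-\ell_*/x)_+$ has slope at most $1/\ell_*$. Since $z_K>6.197$, the bound is below $1/2$ at $a=6.19$. A smaller $a$ cannot do better, as it can be imitated by adding noise and rescaling.

Now use the simplest form of label-blind fine-tuning. Select the cell with the largest $w_k(1)$, which is the one with the largest $U_k$, and quote its $V_k$. No trials correction is needed, because the selection does not involve the labels. Let $m$ be the mean of $U$ in the signal cell. A union bound and the inequality $\Phi(-u)\le\Phi'(u)/u$ show that, for any $z_0>0$, the wrong cell is selected with probability at most
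\begin{multline}\label{eq:wrong}
 \Phi(z_0-m)+K\int_{z_0}^\infty\Phi'(u-m)\,\Phi(-u)\,du\\
 \le\Phi(z_0-m)+\frac{K\,e^{-m^2/4}}{2\sqrt\pi\,z_0}\,\Phi\!\left(\frac{m-2z_0}{\sqrt2}\right).
\end{multline}
We take $z_0=3.1$. For $a=m=5.1$, Eq.~\eqref{eq:wrong} is below $0.053$, so the power exceeds $0.947\,\Phi(0.1)>0.51$.

Suppose instead that the predicted yields have independent Gaussian errors as large as the statistical fluctuations. After rescaling $U$, we have $m=a/\sqrt2$. For $a=5.6$, Eq.~\eqref{eq:wrong} is below $0.298$, so the power averaged over these errors exceeds $0.702\,\Phi(0.6)>0.50$.

Table~\ref{tab:example} collects these bounds. With correct yields, our search comes within 2\% of the supervised limit. The best test based on the labels alone needs at least 47\% more luminosity than ours.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|}
\hline
Method & Signal $a$ needed\\
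\hline
Any test based on the SR minus SB differences & $>6.19$\\
Label-blind selection, yield errors equal to statistical errors & $<5.6$\\
Label-blind selection, correct yields & $<5.1$\\
Supervised search, signal cell known & $5$\\
\hline
\end{tabular}
\caption{Signal needed for a median global significance of $5\sigma$ with $K=1000$ and $c=1$. The entries are analytic results in the large-count limit, and every test is calibrated on the sidebands.}
\label{tab:example}
\end{table}

\section{Conclusion}\label{Sec:Conclusion}

Transfer learning, meta-learning and physical priors improve a weak supervision search by narrowing the set of classifiers that are fitted to the labels. We have derived a limit on this approach and given a method that goes past it. Fine-tuning on the merged sample reduces the effective trials factor from $K$ to at most $K^\gamma$, without making the validity of the test depend on simulations. In the large-count limit, the improvement in average sensitivity is strict for every set of distinct candidates. For many disjoint candidates, the method reaches the lowest threshold that any search can have.

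The gain has conditions. It requires useful predictions of $K$ background yields, and Proposition~\ref{prop:label} shows that some such knowledge is unavoidable. It is also small when there are few candidates, since the trials factor is then small already. The guarantee of Theorem~\ref{thm:main} holds at any sample size, but the comparisons with other methods are asymptotic. Their size for dark shower jet images remains to be measured.

The predicted yields need not come from a simulation. For dijets they could be estimated by pairing jets from different events of the merged sample. The test would remain valid even if the two jets were correlated, because this estimate uses no labels. We have not established the sensitivity of this variant.

\appendix

\section{Systematic uncertainties}\label{App:Sys}

The term $\varepsilon_k$ in Eq.~\eqref{eq:main} describes the worst case. Random errors in the yields enter only at second order. Suppose that the $e_j$ are jointly Gaussian and independent of the data, with mean zero and covariance $C_{jl}$, where $C_{jj}\le\tau^2$. Eq.~\eqref{eq:update} gives $\partial w_j(t)/\partial e_l=t\,w_j(t)[\delta_{jl}-w_l(t)]$. Gaussian integration by parts then yields
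\begin{equation}
 \av{\hat e_t}=t\av{\sum_jC_{jj}w_j(t)-\sum_{j,l}C_{jl}w_j(t)w_l(t)}\le t\tau^2 ,
\end{equation}
since $C$ is positive semi-definite. Averaging Eq.~\eqref{eq:path} over both the data and the errors gives
\begin{equation}
 \sigma^2\ge\ssup^2-2\gamma\left[\log\frac1{w_k}+\Delta_k\right]-\gamma\tau^2 .
\end{equation}
For example, let the yields be estimated from an unbiased sample $n$ times larger than the data. In the large-count limit, with templates of equal norm that include the signal, the last term is $(1-\gamma)\ssup^2/n$. For $\gamma=1/2$ and $n=10$, this is 5\% of $\ssup^2$.

Badly wrong yields cost sensitivity, but this loss can be capped. For any other search $E'$, such as a calibrated transfer learning or PAWS analysis, $(E_\star+E')/2$ is again a search. It is at least half of either component, so its $\sigma^2$ is at most $2\log2$ below that of the better one.

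A correlation between $x$ and the mass can invalidate any CWoLa search, including ours. For $E_\star$, a one-sided bound is enough to restore validity. Each factor $(1+\rho_yu)/(1+u)$ with $u\ge0$ is at least as large for $y=\mathrm{SR}$ as for $y=\mathrm{SB}$. Its conditional mean is therefore at most one whenever the true background probability $\Pr(\mathrm{SR}|x)$ does not exceed the assumed $q_{\rm SR}$. If this holds for all $x$, then $\av{E_\star}\le1$. A wrong value of $p_{\rm SR}$ does not affect validity either. The sensitivity bounds, however, assume the correct fractions.

\end{document}
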